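\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\def\K{\mathbb K}
\newenvironment{proof}{\noindent{\it Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Leonard pairs and partial Askey-Wilson duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Leonard pair consists of two linear transformations of a vector space of
dimension $d+1$, each irreducible tridiagonal on an eigenbasis of the other.
Terwilliger proved that two finite systems of orthogonal polynomials come from
a Leonard pair exactly when they satisfy the duality equations
$u_i(\theta_j)=u^*_j(\theta^*_i)$ for $1\le i,j\le d$.
We show that over any field, the equations with $\min(i,j)\le 3$ imply all
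the others. We show by an example that those with $\min(i,j)\le 2$ do not.
The equations with $j\le 3$ already produce a Leonard pair, and for this no
dual orthogonality is needed. The $4d$ equations with $j\in\{1,2,3,d\}$
identify both systems, up to the order of the $\theta_j$. Over an
algebraically closed field, no set of fewer than $4d-6$ equations does so.
We also find the corresponding threshold for infinite diameter; it is $4$.
\end{abstract}

\section{Leonard pairs}

Throughout, $\K$ is a field and $d\ge 3$ is an integer. A square matrix $X$
is {\it irreducible tridiagonal} if $X_{ij}=0$ for $|i-j|>1$ and
$X_{ij}\ne0$ for $|i-j|=1$.

\begin{definition}\rm \cite{LS99}
Let $V$ be a vector space over $\K$ of dimension $d+1$. Two linear maps
$A,A^*$ from $V$ to $V$ form a {\it Leonard pair} if each of them is
represented by an irreducible tridiagonal matrix in some basis of
eigenvectors of the other.
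\end{definition}

Leonard \cite{Leon} proved that two finite systems of orthogonal polynomials
that satisfy
\begin{equation}\label{dual0}
u_i(\theta_j)=u^*_j(\theta^*_i)\qquad(0\le i,j\le d)
\end{equation}
are $q$-Racah polynomials or relatives of these; see also \cite{BI}.
Terwilliger \cite[Theorem 19.1]{qRacah} proved that (\ref{dual0})
characterizes the systems that come from a Leonard pair. In this paper we ask
how much of (\ref{dual0}) is needed. We call the equations with a fixed $j$ a
{\it column}. Our results are as follows.
\begin{enumerate}
\item[(i)] Columns $1,2,3$ yield a Leonard pair, even if the $u^*_j$ are not
assumed orthogonal (Theorem \ref{thm:three}). For $d\ge4$, no other set of at
most three columns does so (Theorem \ref{thm:lower}).
\item[(ii)] Terwilliger's theorem holds with the same conclusion if
(\ref{dual0}) is assumed only for $\min(i,j)\le3$ (Theorem \ref{thm:hook}).
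Here $3$ cannot be replaced by $2$ (Theorem \ref{thm:example}).
\item[(iii)] Four columns identify both systems, up to the order of the
$\theta_j$ (Theorem \ref{thm:four}). For $d\ge7$, three columns never do
(Theorem \ref{thm:lower}).
\item[(iv)] For infinite diameter, polynomial eigenvectors of degree at most
$4$ force an Askey-Wilson grid, and those of degree at most $3$ do not
(Theorem \ref{thm:inf}).
\end{enumerate}
The negative statements in (i) and (iii) are for $\K$ algebraically closed.

We mention the closest earlier work. Lang \cite{Lang} introduced the notion
of a tail, which corresponds to columns $1$ and $2$. Juri\v si\'c,
Terwilliger and \v Zitnik \cite{JTZ} used it to characterize $Q$-polynomial
distance-regular graphs, and Hanson \cite{H1} used it to characterize Leonard
pairs. Both results assume in addition that
$\theta^*_{i-1}-\beta\theta^*_i+\theta^*_{i+1}$ is independent of $i$ for
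some $\beta$. The criteria in \cite{H3} assume this recurrence too. It is
derived from a tail in \cite{Lang,H2}, but only in the bipartite case. We
need neither the recurrence nor bipartiteness. Vinet and Zhedanov \cite{VZ}
derive the recurrence, for finite or infinite diameter, from the existence of
polynomial eigenvectors of every degree. For recent characterizations in
which both maps are assumed to be Hessenberg, see \cite{NT}.

\section{Leonard systems}

In this section we collect the known facts that we use. An element of
$\mathrm{End}(V)$ is {\it multiplicity-free} if it has $d+1$ distinct
eigenvalues in $\K$. Its {\it primitive idempotents} are then the projections
onto its eigenspaces.

\begin{definition}\label{def:ls}\rm \cite{LS99}
A {\it Leonard system} is a sequence
$\Phi=(A;A^*;\{E_i\}_{i=0}^d;\{E^*_i\}_{i=0}^d)$ in which $A,A^*$ are
multiplicity-free, the $E_i$ and the $E^*_i$ are their primitive idempotents,
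and each of $E_iA^*E_j$, $E^*_iAE^*_j$ is zero for $|i-j|>1$ and nonzero for
$|i-j|=1$.
\end{definition}

In this case $A,A^*$ is a Leonard pair, and every Leonard pair arises in this
way. Exchanging starred and unstarred objects gives a Leonard system
$\Phi^*$. Let $\theta_i$ be the eigenvalue of $A$ for $E_i$, and $\theta^*_i$
that of $A^*$ for $E^*_i$. These form the {\it eigenvalue sequence} and the
{\it dual eigenvalue sequence} of $\Phi$. Let $B$ represent $A$ in a basis
whose $i$th vector lies in $E^*_iV$. The scalars $a_i=B_{ii}$ and
$x_i=B_{i-1,i}B_{i,i-1}$ do not depend on this basis
\cite[Lemma 7.2]{qRacah}. The {\it monic polynomial sequence} (MPS) of $\Phi$
is given by $p_{-1}=0$, $p_0=1$ and
\begin{equation}\label{rec}
\lambda p_i=p_{i+1}+a_ip_i+x_ip_{i-1}\qquad(0\le i\le d),
\end{equation}
where $x_0=0$. The {\it dual MPS} of $\Phi$ is the MPS of $\Phi^*$. One has
$p_i(\theta_0)\ne0$ for $0\le i\le d$, and we write $u_i=p_i/p_i(\theta_0)$.

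\begin{theorem}\label{thm:pa}{\rm \cite[Theorem 1.9]{LS99}}
A Leonard system is determined up to isomorphism by the $\theta_i$, the
$\theta^*_i$, and its split sequences $\{\varphi_i\}_{i=1}^d$,
$\{\phi_i\}_{i=1}^d$, which consist of nonzero scalars. The ratios
\begin{equation}\label{ratio}
\frac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i},\qquad
\frac{\theta^*_{i-2}-\theta^*_{i+1}}{\theta^*_{i-1}-\theta^*_i}
\qquad(2\le i\le d-1)
\end{equation}
all have the same value. With
$\sigma_i=\sum_{h=0}^{i-1}(\theta_h-\theta_{d-h})/(\theta_0-\theta_d)$,
\begin{align*}
\varphi_i&=\phi_1\sigma_i+(\theta^*_i-\theta^*_0)(\theta_{i-1}-\theta_d),\\
\phi_i&=\varphi_1\sigma_i+(\theta^*_i-\theta^*_0)(\theta_{d-i+1}-\theta_0)
\qquad(1\le i\le d).
\end{align*}
\end{theorem}

\begin{lemma}\label{lem:eight}
A Leonard system is determined up to isomorphism by the eight scalars
$\theta_0,\theta_1,\theta_2,\theta_3,\theta^*_0,\theta^*_1,\theta^*_2,
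u_1(\theta_1)$.
\end{lemma}
\begin{proof}
By (\ref{ratio}) the first seven determine all $\theta_i,\theta^*_i$. By
\cite[Theorem 17.4]{qRacah},
$u_1(\theta_1)=1+(\theta_1-\theta_0)(\theta^*_1-\theta^*_0)/\varphi_1$, so
$\varphi_1$ is determined. Theorem \ref{thm:pa} now gives the $\phi_i$ and
then the $\varphi_i$.
\end{proof}

\section{Polynomial systems}

\begin{definition}\label{def:ps}\rm
A {\it polynomial system} over $\K$ is a sequence
$S=(\{p_i\}_{i=0}^{d+1};\{\theta_i\}_{i=0}^d)$ of polynomials in
$\K[\lambda]$ and scalars in $\K$ such that (i)--(iii) hold.
\begin{enumerate}
\item[(i)] $p_0=1$, and (\ref{rec}) holds for some scalars $a_i,x_i$ with
$x_1,\ldots,x_d$ nonzero.
\item[(ii)] The $\theta_i$ are mutually distinct roots of $p_{d+1}$.
\item[(iii)] $p_i(\theta_0)\ne0$ for $0\le i\le d$.
\end{enumerate}
We write $u_i=p_i/p_i(\theta_0)$ for $0\le i\le d$.
\end{definition}

\begin{lemma}\label{lem:euclid}
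A polynomial system is determined by $\theta_0,\ldots,\theta_d$ and $p_d$.
\end{lemma}
\begin{proof}
We have $p_{d+1}=\prod_i(\lambda-\theta_i)$. For $1\le i\le d$, the monic
polynomial $p_{i-1}$ is a scalar multiple of the remainder of $p_{i+1}$ on
division by $p_i$.
\end{proof}

Let $S^*=(\{p^*_i\};\{\theta^*_i\})$ be a second polynomial system. We say
that $S,S^*$ {\it come from} $\Phi$ if $\Phi$ has MPS $\{p_i\}$, dual MPS
$\{p^*_i\}$, eigenvalue sequence $\{\theta_i\}$ and dual eigenvalue sequence
$\{\theta^*_i\}$. Let $D(i,j)$ denote the equation
$u_i(\theta_j)=u^*_j(\theta^*_i)$. It is automatic if $i=0$ or $j=0$. The
result that we will strengthen reads as follows.

\begin{theorem}\label{thm:old}{\rm \cite[Section 19]{qRacah}}
Every Leonard system gives two polynomial systems. Two polynomial systems
$S,S^*$ come from a Leonard system if and only if $D(i,j)$ holds for
$0\le i,j\le d$. The Leonard system is then unique up to isomorphism.
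\end{theorem}

\section{The matrices $A$ and $A^*$}\label{sec:mat}

In this section and the next, we fix a polynomial system $S$ and arbitrary
scalars $\theta^*_0,\ldots,\theta^*_d$ in $\K$. Put $c_0=0$ and
\[
b_i=\frac{p_{i+1}(\theta_0)}{p_i(\theta_0)}\quad(0\le i\le d),\qquad
c_i=\frac{x_ip_{i-1}(\theta_0)}{p_i(\theta_0)}\quad(1\le i\le d).
\]
Then $b_d=0$, and $b_{i-1}c_i=x_i\ne0$ for $1\le i\le d$.

\begin{definition}\label{def:mat}\rm
Let $V=\K^{d+1}$. Let $A$ be the tridiagonal matrix with $A_{i,i-1}=c_i$,
$A_{ii}=a_i$, $A_{i,i+1}=b_i$, and let
$A^*=\mathrm{diag}(\theta^*_0,\ldots,\theta^*_d)$. For $0\le j\le d$ let
$w_j\in V$ have entries $u_i(\theta_j)$ $(0\le i\le d)$. For $j\ge0$ let
$v_j\in V$ have entries $(\theta^*_i)^j$, and let
$V_j=\mathrm{span}(v_0,\ldots,v_j)$. Put $V_{-1}=0$. Define a bilinear form
on $V$ by
\[
\langle f,g\rangle=\sum_{i=0}^dk_if_ig_i,\qquad
k_i=\frac{b_0b_1\cdots b_{i-1}}{c_1c_2\cdots c_i}.
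\]
\end{definition}

Note that $w_0=v_0$ is the all-ones vector, and that $A^*v_j=v_{j+1}$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[\rm(i)] $Aw_j=\theta_jw_j$ for $0\le j\le d$, and the $w_j$ form a
basis of $V$.
\item[\rm(ii)] $A$ and $A^*$ are self-adjoint for $\langle\,,\,\rangle$.
\item[\rm(iii)] $\langle w_h,w_j\rangle=0$ if and only if $h\ne j$. In
particular $\sum_ik_i\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Divide (\ref{rec}) by $p_i(\theta_0)$ and set $\lambda=\theta_j$. The
$w_j$ are nonzero and their eigenvalues are distinct.
(ii) We have $k_ib_i=k_{i+1}c_{i+1}$, and $A^*$ is diagonal.
(iii) The $w_j$ are mutually orthogonal by (i), (ii). The form is
nondegenerate since each $k_i\ne0$. Hence $\langle w_j,w_j\rangle\ne0$.
\end{proof}

\section{The tridiagonal relation}

For $m,n\ge0$ put $B_{m,n}=A^{*m}AA^{*n}-A^{*n}AA^{*m}$. Given
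$\beta,\gamma,\varrho\in\K$, define
\begin{align}
C&=B_{3,0}-(\beta+1)B_{2,1}-\gamma B_{2,0}-\varrho B_{1,0},\label{C}\\
P(\lambda,\mu)&=\lambda^2-\beta\lambda\mu+\mu^2-\gamma(\lambda+\mu)-\varrho.
\label{P}
\end{align}
The entries of $C$ are
\begin{equation}\label{Cij}
C_{ij}=A_{ij}\,(\theta^*_i-\theta^*_j)\,P(\theta^*_i,\theta^*_j).
\end{equation}
The equation $C=0$ is one of the tridiagonal relations of
\cite[Theorem 1.12]{LS99}. In \cite{H1} it is deduced from the assumed
recurrence for the $\theta^*_i$, and then used to extend a tail. We will use
it for the same purpose, but we obtain it differently. The point is that it
can be tested on a single vector, and only up to a constant.

\begin{lemma}\label{lem:flow}
If $Cv_0\in V_0$ then $C=0$.
\end{lemma}
\begin{proof}
By (\ref{Cij}), $C$ is tridiagonal with zero diagonal. Put
$t_i=k_iC_{i,i+1}$ for $0\le i\le d-1$, and $t_{-1}=t_d=0$. Since $P$ is
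symmetric and $k_ib_i=k_{i+1}c_{i+1}$, we have $k_{i+1}C_{i+1,i}=-t_i$.
Write $Cv_0=\kappa v_0$. Comparing entries,
\[
t_i-t_{i-1}=\kappa k_i\qquad(0\le i\le d).
\]
Summing over $i$ gives $\kappa\sum_ik_i=0$, so $\kappa=0$ by Lemma
\ref{lem:basic}(iii). Thus every $t_i$ is zero, and $C=0$.
\end{proof}

\begin{lemma}\label{lem:td}
Assume $w_j\in V_j$ for $j=1,2,3$. Then
$V_j=\mathrm{span}(w_0,\ldots,w_j)$ for $0\le j\le3$, and there exist
$\beta,\gamma,\varrho\in\K$ such that $C=0$.
\end{lemma}
\begin{proof}
Let $j\le3$. The independent vectors $w_0,\ldots,w_j$ lie in $V_j$, and
$\dim V_j\le j+1$. So they form a basis of $V_j$, as do $v_0,\ldots,v_j$. It
follows that $Av_j\in\theta_jv_j+V_{j-1}$. Hence
\[
B_{m,n}v_0\in(\theta_n-\theta_m)v_{m+n}+V_{m+n-1}\qquad(m+n\le3).
\]
The $\theta_j$ are distinct, so $v_0$, $B_{1,0}v_0$, $B_{2,0}v_0$,
$B_{2,1}v_0$ form a basis of $V_3$. Expand $B_{3,0}v_0\in V_3$ in this basis,
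and call the last three coefficients $\varrho$, $\gamma$, $\beta+1$. Then
$Cv_0\in V_0$, and Lemma \ref{lem:flow} applies.
\end{proof}

\begin{lemma}\label{lem:flag}
Assume $C=0$, and $AV_j\subseteq V_j$ for $j\le2$. Then $AV_j\subseteq V_j$
for all $j$.
\end{lemma}
\begin{proof}
The equation $Cv_j=0$ expresses $Av_{j+3}$ as a linear combination of vectors
$A^{*m}Av_{j+n}$ with $n\le2$ and $m+n\le3$. By induction these lie in
$V_{j+3}$.
\end{proof}

\section{A characterization of Leonard systems}

In our first theorem there is only one polynomial system, and the
$\theta^*_i$ are not assumed to be mutually distinct.

\begin{theorem}\label{thm:three}
Let $S$ be a polynomial system over $\K$. Let $\theta^*_0,\ldots,\theta^*_d$
be scalars in $\K$ with $\theta^*_i\ne\theta^*_0$ for $1\le i\le d$. Then the
following are equivalent.
\begin{enumerate}
\item[\rm(i)] For $j=1,2,3$ there is a polynomial $f_j$ of degree at most $j$
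such that $u_i(\theta_j)=f_j(\theta^*_i)$ for $0\le i\le d$.
\item[\rm(ii)] There is a Leonard system $\Phi$ over $\K$ with MPS $\{p_i\}$
and dual eigenvalue sequence $\{\theta^*_i\}$, whose eigenvalue sequence
begins with $\theta_0,\theta_1,\theta_2,\theta_3$.
\end{enumerate}
In this case $\Phi$ is unique up to isomorphism, and its eigenvalue sequence
is a rearrangement of $\theta_0,\ldots,\theta_d$.
\end{theorem}
\begin{proof}
That (ii) implies (i) follows from Theorem \ref{thm:old}. Assume (i), and use
the notation of Definition \ref{def:mat}. Then $w_j\in V_j$ for $j=1,2,3$. By
Lemmas \ref{lem:td} and \ref{lem:flag}, every $V_j$ is $A$-invariant.

We show $V_d=V$. The space $V_d$ contains
$\prod_{i=1}^d(A^*-\theta^*_iI)v_0$, which is a nonzero multiple of
$e=(1,0,\ldots,0)^t$. So it contains $e,Ae,\ldots,A^de$. These span $V$
because $c_1,\ldots,c_d$ are nonzero. Thus $v_0,\ldots,v_d$ is a basis of
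$V$. By the Vandermonde determinant, the $\theta^*_i$ are mutually distinct.

An $A$-invariant subspace is spanned by some of the $w_h$. So there is a
permutation $\pi$ of $0,\ldots,d$ such that
$V_j=\mathrm{span}(w_{\pi(0)},\ldots,w_{\pi(j)})$ for all $j\le d$. By Lemma
\ref{lem:td}, $\pi$ fixes $0,1,2,3$. For $j<d$ the vector $w_{\pi(j)}$ lies
in $V_j\setminus V_{j-1}$, so $A^*w_{\pi(j)}$ lies in
$V_{j+1}\setminus V_j$. By Lemma \ref{lem:basic}(iii), the scalar
$\langle A^*w_{\pi(j)},w_{\pi(h)}\rangle$ is therefore zero for $h>j+1$ and
nonzero for $h=j+1$. It is symmetric in $h,j$ by Lemma \ref{lem:basic}(ii).
Hence $A^*$ is irreducible tridiagonal in the basis
$w_{\pi(0)},\ldots,w_{\pi(d)}$.

Let $E_j$ be the primitive idempotent of $A$ for $\theta_{\pi(j)}$, and
$E^*_i$ that of $A^*$ for $\theta^*_i$. We have shown that these give a
Leonard system. Its MPS is $\{p_i\}$ since $A_{ii}=a_i$ and
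$A_{i-1,i}A_{i,i-1}=x_i$. This proves (ii). The last assertions follow from
Lemma \ref{lem:eight} and the construction.
\end{proof}

\begin{remark}\rm
Consider a distance-regular graph of diameter $d\ge3$, with trivial
idempotent $E_0$ and further distinct primitive idempotents $E_1,E_2,E_3$.
Assume that no off-diagonal entry of $E_1$ equals its diagonal entries, and
that $E_2,E_3$ are entrywise polynomials in $E_1$ of degrees $2,3$. Up to a
scalar factor, the entry of $E_j$ at a pair of vertices at distance $i$ is
$u_i(\theta_j)$. So by Theorem \ref{thm:three}, with
$\theta^*_i=u_i(\theta_1)$, the graph is $Q$-polynomial with respect to
$E_1$.
\end{remark}

\section{Partial Askey-Wilson duality}

We now give two stronger forms of Theorem \ref{thm:old}.

\begin{theorem}\label{thm:hook}
Let $S,S^*$ be polynomial systems over $\K$ such that $D(i,j)$ holds whenever
$\min(i,j)\le3$. Then $S,S^*$ come from a Leonard system over $\K$, which is
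unique up to isomorphism. In particular $D(i,j)$ holds for all $i,j$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:three} to $S$ and $\{\theta^*_i\}$, with $f_j=u^*_j$,
to get a Leonard system $\Phi$. Apply it to $S^*$ and $\{\theta_i\}$, with
$f_j=u_j$, to get a Leonard system $\Psi$. Then $\Psi^*$ has dual MPS
$\{p^*_i\}$ and eigenvalue sequence $\{\theta_i\}$. The systems $\Phi$ and
$\Psi^*$ share the first seven scalars of Lemma \ref{lem:eight}. The eighth
is $u_1(\theta_1)$ for $\Phi$. By Theorem \ref{thm:old} it is
$u^*_1(\theta^*_1)$ for $\Psi^*$. These agree by $D(1,1)$, so $\Phi$ and
$\Psi^*$ are isomorphic. Therefore $S,S^*$ come from $\Phi$.
\end{proof}

\begin{theorem}\label{thm:four}
Let $S,S^*$ be polynomial systems over $\K$ such that $D(i,j)$ holds for all
$i$ and for $j\in\{1,2,3,d\}$. Then after a permutation of
$\theta_4,\ldots,\theta_{d-1}$, the systems $S,S^*$ come from a Leonard
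system over $\K$. If also $D(1,j)$ holds for $4\le j\le d-2$, then this
permutation is the identity.
\end{theorem}
\begin{proof}
Let $\Phi$ be as in Theorem \ref{thm:three}. Write $\{\theta'_j\}$ for its
eigenvalue sequence and $\{p'_j\}$ for its dual MPS, and put
$u'_j=p'_j/p'_j(\theta^*_0)$. By Theorem \ref{thm:old},
$u_i(\theta'_j)=u'_j(\theta^*_i)$ for all $i,j$. Choose $h$ with
$\theta'_h=\theta_d$. Then
\[
u^*_d(\theta^*_i)=u_i(\theta_d)=u'_h(\theta^*_i)\qquad(0\le i\le d),
\]
so $u^*_d=u'_h$. Comparing degrees gives $h=d$, and so $p^*_d=p'_d$. By Lemma
\ref{lem:euclid}, $p^*_j=p'_j$ for all $j$. This proves the first assertion.
If $D(1,j)$ holds then $u_1(\theta_j)=u^*_j(\theta^*_1)=u_1(\theta'_j)$, so
$\theta_j=\theta'_j$. This gives the second assertion, since a permutation
cannot move exactly one point.
\end{proof}

The permutation cannot be avoided in the first assertion, because its
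hypothesis does not involve the order of $\theta_4,\ldots,\theta_{d-1}$.

\section{The number of equations}

In this section we obtain lower bounds by counting dimensions.

\begin{theorem}\label{thm:lower}
Assume $\K$ is algebraically closed.
\begin{enumerate}
\item[\rm(i)] Let $\Omega\subseteq\{1,\ldots,d\}^2$ with $|\Omega|<4d-6$.
There are polynomial systems $S,S^*$ that satisfy $D(i,j)$ for all
$(i,j)\in\Omega$, such that no Leonard system has MPS $\{p_i\}$ and dual MPS
$\{p^*_i\}$. For $d\ge7$ this applies to any three columns.
\item[\rm(ii)] Let $J\subseteq\{1,\ldots,d\}$ with
$\sum_{j\in J}(d-j)<3d-6$. There are a polynomial system $S$ and distinct
scalars $\{\theta^*_i\}$ with $w_j\in V_j$ for all $j\in J$, such that no
Leonard system has MPS $\{p_i\}$ and dual eigenvalue sequence
$\{\theta^*_i\}$. For $d\ge4$ this applies to every $J\ne\{1,2,3\}$ with
$|J|\le3$.
\end{enumerate}
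\end{theorem}
\begin{proof}
As coordinates of a polynomial system, take $\theta_0,\ldots,\theta_d$ and
the $d$ lower coefficients of $p_d$. Carry out the divisions in the proof of
Lemma \ref{lem:euclid}. Each step requires only that $x_i$, a regular
function on the set obtained so far, be nonzero. So the polynomial systems
form a Zariski open set $U\subseteq\K^{2d+1}$, on which the $u_i(\theta_j)$
are regular functions.

Let $L\subseteq U\times U$ consist of the pairs that come from Leonard
systems. It is closed by Theorem \ref{thm:old}, and it is nonempty by the
$q$-Racah example in \cite[Section 18]{qRacah}. By Lemma \ref{lem:eight}
there is an injective morphism $L\to\K^8$, so $\dim L\le8$.

(i) The solution set in $U\times U$ of the given equations contains $L$. By
Krull's principal ideal theorem its dimension is at least
$4d+2-|\Omega|>8$. A pair whose two polynomial sequences belong to a Leonard
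system is obtained from a point of $L$ by permuting the $\theta_i$ and the
$\theta^*_i$. Such pairs lie in a closed set of dimension at most $8$, so
they do not exhaust the solutions.

(ii) The pairs $(S,\{\theta^*_i\})$ with distinct $\theta^*_i$ form an open
subset of $\K^{3d+2}$. Consider the polynomial of degree at most $d$ that
takes the value $u_i(\theta_j)$ at $\theta^*_i$ for all $i$. Its coefficients
are regular functions on this set, and $w_j\in V_j$ means that the top $d-j$
of them vanish. The solution set contains the image of $L$, so its dimension
is at least $3d+2-\sum_{j\in J}(d-j)>8$. We conclude as in (i).
\end{proof}

\begin{remark}\rm
For distinct $\theta^*_i$, Theorem \ref{thm:three}(i) consists of exactly
$3d-6$ equations. By the above proof, no smaller system of polynomial
equations of any kind defines the same set. For Theorem \ref{thm:four} a gap
remains. It uses $4d$ equations, or $5d-5$ (for $d\ge5$) if the order of the
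$\theta_j$ is to be fixed, whereas the lower bound is $4d-6$. We have not
determined the exact minimum in either case.
\end{remark}

\section{An example}

In this section we show that Theorem \ref{thm:hook} fails if $3$ is replaced
by $2$. A dimension count does not show this, because $\min(i,j)\le2$ gives
$4d-4$ equations. Instead we deform a system of Krawtchouk polynomials.

We take $d=6$ and $\theta_i=i$ for $0\le i\le3$. Let
$s,\theta_4,\theta_5,\theta_6$ be scalars in a field of characteristic $0$,
with the $\theta_i$ mutually distinct. Put
\[
R=\lambda-s\theta_6,\qquad
Q=\lambda^2+\bigl(1-\theta_6+(1-s)(\theta_5-1)\bigr)\lambda-s\theta_6 .
\]
Define $b_0=R(0)$, $c_6=-R(\theta_6)/(\theta_6-\theta_5)$, $b_6=c_0=0$, and
for $1\le i\le5$,
\begin{equation}\label{bc}
b_i=\frac{Q(\theta_i)-\theta_{i-1}R(\theta_i)}
{(\theta_{i+1}-\theta_i)(\theta_{i+1}-\theta_{i-1})},\qquad
c_i=\frac{Q(\theta_i)-\theta_{i+1}R(\theta_i)}
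{(\theta_i-\theta_{i-1})(\theta_{i+1}-\theta_{i-1})}.
\end{equation}
(Formulae of this shape appear in \cite{VZ}.) Put $a_i=-b_i-c_i$ and
$x_i=b_{i-1}c_i$, and define the $p_i$ by (\ref{rec}). Then
$p_i(0)=b_0\cdots b_{i-1}$, and $p_7$ is the characteristic polynomial of the
tridiagonal matrix $A$ with entries $c_i,a_i,b_i$.

Identify a polynomial $f$ with the vector $(f(\theta_i))_{i=0}^6$. From
(\ref{bc}), together with $Q(0)=R(0)$ and
$Q(\theta_6)=\theta_5R(\theta_6)$, we get $A1=0$, $A\lambda=R$ and
$A\lambda^2=\lambda R+Q$. Writing $\tau=\lambda(\lambda-1)$, this becomes
\begin{equation}\label{act}
A1=0,\qquad A\lambda=\lambda+\varphi_1,\qquad A\tau=2\tau+\varphi_2\lambda,
\end{equation}
where $\varphi_1=b_0$ and
$\varphi_2=2-(1+s)\theta_6+(1-s)(\theta_5-1)$. So $0,1,2$ are roots of $p_7$,
and
\[
G=\frac{p_7}{\lambda(\lambda-1)(\lambda-2)}-\prod_{j=3}^6(\lambda-\theta_j)
\]
is a polynomial of degree at most $3$.

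\begin{lemma}\label{lem:self}
Assume $G=0$, and that $\varphi_2,x_1,\ldots,x_6$ are nonzero. Then
$S=(\{p_i\};\{\theta_i\})$ is a polynomial system, and the pair $S,S$
satisfies $D(i,j)$ whenever $\min(i,j)\le2$.
\end{lemma}
\begin{proof}
The first assertion is clear. Put
\[
K(\lambda,\mu)=1+\frac{\lambda\mu}{\varphi_1}
+\frac{\tau(\lambda)\tau(\mu)}{\varphi_1\varphi_2},
\]
and let $j\le2$. By (\ref{act}), $K(\lambda,\theta_j)$ is an eigenvector of
$A$ for $\theta_j$, and its $0$th entry is $1$. So
$u_i(\theta_j)=K(\theta_i,\theta_j)$ for all $i$. Since $K$ is symmetric, the
polynomials $u_j(\lambda)$ and $K(\lambda,\theta_j)$ agree at
$\theta_0,\theta_1,\theta_2$. Both have degree at most $2$, so they are
equal. Hence $u_i(\theta_j)=u_j(\theta_i)$ for all $i$.
\end{proof}

It remains to solve $G=0$. We substitute
\[
\theta_4=4+t,\qquad\theta_5=5+(5+y)t,\qquad\theta_6=6+(15+6y+z)t,
\]
and we encode $G$ by the vector $F=(F_3,F_4,F_5,F_6)^t$, where
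\begin{align*}
F_3&=G(3)/6,&4F_3+F_4&=-G(4)/2,\\
10F_3+5F_4+F_5&=G(5)/2,&20F_3+15F_4+6F_5+F_6&=-G(6)/6.
\end{align*}
Then $G=0$ if and only if $F=0$. The entries of $F$ are rational functions of
$y,z,s,t$. Their denominators are products of $2$, $3$, and the differences
occurring in (\ref{bc}). At $t=0$ we have $b_i=s(i-6)$, $c_i=(s-1)i$ and
$\varphi_2=-10s$. This is the Krawtchouk case, in which $A$ has eigenvalues
$0,1,\ldots,6$. So $F$ vanishes at $t=0$, and we put $H=F/t$.

The next lemma records two finite calculations. Each consists of substituting
(\ref{bc}) into (\ref{rec}) and discarding higher powers of $t$.

\begin{lemma}\label{lem:calc}
The following hold.
\begin{enumerate}
\item[\rm(i)] At $t=0$ we have $H=N(s)\,(1,y,z)^t$, where
\[
N(s)=\begin{pmatrix}
3s&3s^2&s^3\\
2-6s&9s-15s^2&6s^2-9s^3\\
0&5-30s+30s^2&12s-48s^2+42s^3\\
0&0&9-90s+210s^2-140s^3
\end{pmatrix}.
\]
\item[\rm(ii)] At the point $(y,z,s,t)=(-24,-54,-22,0)$ we have, modulo
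$167$,
\[
H\equiv0,\qquad
\frac{\partial H}{\partial(y,z,s,t)}\equiv
\begin{pmatrix}
-51&40&80&40\\
57&39&-39&-41\\
-12&61&-28&59\\
0&0&24&-20
\end{pmatrix},
\]
and the determinant of this matrix is congruent to $82$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Compute $p_7$ from (\ref{bc}) and (\ref{rec}) modulo $t^2$.

(ii) The value of $H$ and the first three columns follow from (i). For the
last column fix $y,z,s$ as stated, and work modulo $167$ and $t^3$. Then
$\theta_5=5-19t$ and $\theta_6=6-16t$, and we find
\[
\begin{array}{c|l|l}
i&b_i&c_i\\ \hline
0&-35-18t&0\\
1&-57+31t&-23+49t\\
2&-79+80t&-46-69t\\
3&66+30t-78t^2&-69-53t-48t^2\\
4&44+19t-77t^2&75+83t-39t^2\\
5&22+64t+18t^2&52+38t-32t^2\\
6&0&29-53t-8t^2
\end{array}
\]
By (\ref{rec}), the quotient of $p_7$ by $\lambda(\lambda-1)(\lambda-2)$ is
\begin{align*}
\lambda^4&-(18-34t-70t^2)\lambda^3+(119-91t+41t^2)\lambda^2\\
&-(342-45t+128t^2)\lambda+(360+100t-132t^2).
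\end{align*}
Therefore $G=t^2(70\lambda^3-61\lambda^2+31\lambda-25)$. The values of
$G/t^2$ at $3,4,5,6$ are $73,96,7,59$. This gives
$F=t^2(40,-41,59,-20)^t$, as claimed.
\end{proof}

\begin{theorem}\label{thm:example}
For $d=6$ there is a polynomial system $S$ over a number field such that the
pair $S,S$ satisfies $D(i,j)$ whenever $\min(i,j)\le2$, but does not come
from a Leonard system.
\end{theorem}
\begin{proof}
The denominators of $H$ are units modulo the prime $167$ at the point in
Lemma \ref{lem:calc}(ii). By Hensel's lemma, $H$ has a zero $(y,z,s,t)$ in
the $167$-adic integers that is congruent to this point. The Jacobian there
is invertible and $H$ has rational coefficients, so $y,z,s,t$ are algebraic
over $\mathbb Q$. At this zero $G=0$. Reducing modulo $167$, we see that the
$\theta_i$ are distinct and that $\varphi_2,x_1,\ldots,x_6$ are nonzero. So
Lemma \ref{lem:self} applies.

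We claim $t\ne0$. Otherwise $N(s)(1,y,z)^t=0$. Since $z\ne0$, the last row
shows that $s$ is a root of
\[
f(s)=9-90s+210s^2-140s^3.
\]
The first three rows of $N(s)$ have determinant $s^3g(s)$, where
\[
g(s)=172-747s+1068s^2-504s^3.
\]
Since $s\ne0$ we get $g(s)=0$. Now
\[
78f-(1-7s)(5g-18f)=(15s-4)(s-1),
\]
so $s=1$ or $s=4/15$. But $f(1)=-11$ and $f(4/15)=-1837/675$. This proves the
claim.

If $\{\theta_i\}$ were the eigenvalue sequence of a Leonard system, then
(\ref{ratio}) and the initial values $0,1,2,3$ would force $\theta_4=4$. This
contradicts $t\ne0$.
\end{proof}

We have not determined for which other $d$ such examples exist.

\section{The case of infinite diameter}

Lemma \ref{lem:flow} uses both ends of the matrix $A$. In this section we
show that with only one end, exactly one more degree is needed.

Let $A$ be an irreducible tridiagonal matrix over $\K$ with rows and columns
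indexed by $0,1,2,\ldots$, and with entries $c_i,a_i,b_i$ as before. Let
$\theta^*_0,\theta^*_1,\ldots$ be mutually distinct scalars. Define $A^*$,
$v_j$, $V_j$ as in Definition \ref{def:mat}, now using infinite vectors. Part
(i) below sharpens the result of Vinet and Zhedanov \cite{VZ}, who assume an
eigenvector of every degree. Its proof adapts their B\'ezout argument.

\begin{theorem}\label{thm:inf}
The following hold.
\begin{enumerate}
\item[\rm(i)] Assume that for $0\le j\le4$ the matrix $A$ has an eigenvector
in $V_j\setminus V_{j-1}$, and that their eigenvalues
$\theta_0,\ldots,\theta_4$ are distinct. Then there is a polynomial $P$ of
the form {\rm(\ref{P})} with $P(\theta^*_i,\theta^*_{i+1})=0$ for all $i$.
Moreover $AV_j\subseteq V_j$ for all $j$.
\item[\rm(ii)] Statement {\rm(i)} is false if $4$ is replaced by $3$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Put $\xi_i=b_i(\theta^*_{i+1}-\theta^*_i)$ and
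$\zeta_i=c_i(\theta^*_{i-1}-\theta^*_i)$, with $\zeta_0=0$. For $0\le n\le3$
the vector $(AA^*-A^*A)v_n$ lies in $(\theta_{n+1}-\theta_n)v_{n+1}+V_n$. So
there is a polynomial $h_n$, of degree $n+1$ and with leading coefficient
$\theta_{n+1}-\theta_n$, such that
\begin{equation}\label{hn}
h_n(\theta^*_i)=\xi_i(\theta^*_{i+1})^n+\zeta_i(\theta^*_{i-1})^n
\qquad(i\ge0).
\end{equation}
Define
\[
Y(\lambda,\mu)=\det\begin{pmatrix}
h_0(\lambda)&h_1(\lambda)&h_2(\lambda)\\
h_1(\lambda)&h_2(\lambda)&h_3(\lambda)\\
1&\mu&\mu^2\end{pmatrix}.
\]
By (\ref{hn}), for $i\ge1$ we have
\[
Y(\theta^*_i,\mu)=\xi_i\zeta_i(\theta^*_{i+1}-\theta^*_{i-1})^2
(\mu-\theta^*_{i-1})(\mu-\theta^*_{i+1})\ne0.
\]
Let $Z=\sum g_{mn}\lambda^m\mu^n$ be a greatest common divisor of
$Y(\lambda,\mu)$ and $Y(\mu,\lambda)$. The two cofactors are coprime, so they
have finitely many common zeros. Hence for large $i$, the polynomial
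$Z(\theta^*_i,\mu)$ vanishes at $\theta^*_{i\pm1}$, and so it is a nonzero
multiple of $(\mu-\theta^*_{i-1})(\mu-\theta^*_{i+1})$. Now $Z(\mu,\lambda)$
is a scalar multiple of $Z(\lambda,\mu)$, and $Z(\theta^*_i,\theta^*_i)\ne0$
for large $i$. So $Z$ is symmetric, of degree $2$ in each variable.

By (\ref{hn}), the polynomial $\sum g_{mn}\lambda^mh_n(\lambda)$ takes at
$\theta^*_i$ the value
\begin{equation}\label{val}
\xi_iZ(\theta^*_i,\theta^*_{i+1})+\zeta_iZ(\theta^*_i,\theta^*_{i-1}).
\end{equation}
This is zero for large $i$, so the polynomial is zero. Its coefficient of
$\lambda^5$ is $g_{22}(\theta_3-\theta_2)$, so $g_{22}=0$. Its coefficient of
$\lambda^4$ is then $g_{12}(\theta_3-\theta_1)$, so $g_{12}=g_{21}=0$. Thus a
scalar multiple $P$ of $Z$ has the form (\ref{P}). Since (\ref{val}) is zero
for all $i\ge0$ and $\zeta_0=0$, induction gives
$P(\theta^*_i,\theta^*_{i+1})=0$ for all $i$. So $C=0$ by (\ref{Cij}), and
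the proof of Lemma \ref{lem:flag} gives the last assertion.

(ii) Let $\K=\mathbb Q(t)$ with $t$ an indeterminate. Put $R_1=1-\lambda$,
$R_2=1+\lambda$ and $R_3=1-\lambda+t\lambda$. Start with $\theta^*_0=0$,
$\theta^*_1=1$, $b_0=1$, $c_0=0$. For $i\ge1$ put
$m=\theta^*_{i-1}-\theta^*_i$, and define $m'=\theta^*_{i+1}-\theta^*_i$ by
$m'=(R_3-mR_2)/(R_2-mR_1)$, evaluated at $\theta^*_i$. Define $b_i,c_i$ by
the cases $n=1,2$ of
\begin{equation}\label{Rn}
b_i(\theta^*_{i+1}-\theta^*_i)^n+c_i(\theta^*_{i-1}-\theta^*_i)^n
=R_n(\theta^*_i),
\end{equation}
and put $a_i=-b_i-c_i$ for all $i$. By the choice of $m'$, (\ref{Rn}) holds
for $n=3$ too. It also holds at $i=0$ for $n=1,2,3$. By induction,
$\theta^*_i,b_i,c_i$ are defined and specialize at $t=0$ to $i,1,i$. So the
$\theta^*_i$ are distinct and $A$ is irreducible. By (\ref{Rn}),
$Av_j\in-jv_j+V_{j-1}$ for $j\le3$. This gives the required eigenvectors,
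with eigenvalues $0,-1,-2,-3$.

Suppose $P$ exists. Expand $(\mu-\lambda)P(\lambda,\mu)$ in powers of
$\mu-\lambda$ and use (\ref{Rn}) to get
\[
R_3+\bigl((2-\beta)\lambda-\gamma\bigr)R_2
+\bigl((2-\beta)\lambda^2-2\gamma\lambda-\varrho\bigr)R_1=0.
\]
The coefficients of $\lambda^3$ and $\lambda^2$ give $\beta=2$ and
$\gamma=0$. Then $R_3=\varrho R_1$, which is false.
\end{proof}

\end{document}
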